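\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fbar}{\overline{f}}

\title{\bf A simpler and tight rounding of multiflows\\ on bounded genus graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Mari, Mathieu and Vygen showed how to make a multiflow integral in polynomial time,
losing a factor $O(g^2\log g)$, when the supply and demand edges are drawn together on an
orientable surface of genus $g$. We give a short proof of their theorem. It also lowers the loss
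to $O(g)$, which is best possible. The proof does not uncross the flow, and it uses neither
homotopy nor bounds on systems of curves. Its tools are Euler's formula, the classical $T$-cut
packing theorem, and a maximum-determinant argument.
\end{abstract}

\section{Introduction}

An integral multiflow can be far smaller than the best fractional one, even if the supply graph is
planar. The gap becomes constant if the demand edges can be added without destroying planarity
\cite{GKS,HMMSV}. Huang, Mari, Mathieu and Vygen \cite{HMMV} extended this to every fixed
orientable surface. They uncross the fractional flow until its cycles pairwise cross at most once,
round separating and non-separating cycles by different methods, and bound the number of homotopy
classes by a theorem of Greene \cite{Greene}.

We take another route. A greedy procedure builds a subgraph of the dual graph from $O(g)$ ears.
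The demands outside this subgraph are served by a packing of $T$-cuts. The demands inside it are
lined up along a few dual paths, and for them linear algebra shows that some cycle of the flow has
many homologous copies that can be routed simultaneously.

\subsection{Our results}

An instance $(G,H,u)$ consists of a supply graph $G=(V,E)$, a demand graph $H=(V,D)$, both without
loops, and capacities $u:D\,\dot\cup\,E\to\mathbb{Z}_{>0}$. Let $\cC$ be the set of
\emph{$D$-cycles}, the cycles of $G+H=(V,D\,\dot\cup\,E)$ with exactly one edge in $D$.
A \emph{multiflow} is a feasible solution $f$ of
\begin{equation}\label{eq:lp}
\max\Big\{\sum_{C\in\cC}f_C \;:\; \sum_{C\ni e}f_C\le u(e)\ \text{ for all } e\in D\,\dot\cup\,E,
\quad f\ge 0\Big\},
\end{equation}
and its \emph{value} is $|f|=\sum_C f_C$. It is \emph{integral} if every $f_C$ is an integer.

\begin{theorem}\label{thm:main}
Given an instance $(G,H,u)$ with $G+H$ embedded on an orientable surface of genus $g\ge1$, one can
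compute in polynomial time an integral multiflow whose value is at least $\frac{1}{512g}$ times the
optimum of~\eqref{eq:lp}.
\end{theorem}

Planar instances are covered by taking $g=1$. Capacities may be given in binary, and $g$ need not
be fixed. Theorem~\ref{thm:main} contains the main theorem of \cite{HMMV}, which has
$O(g^2\log g)$ in place of $512g$. It also answers the question, raised there, of whether a
quadratic dependence on $g$ is needed. The linear dependence cannot be improved
(Section~\ref{sec:proof}). We have not optimized the constant.

\subsection{Related work}

{\bf Bounded genus.}
Schlomberg, Thiele and Vygen \cite{STV} generalized \cite{HMMV} to uncrossable families of cycles
and to vertex-disjoint packing, which we do not treat; see also the thesis \cite{Thesis}.
The proof in \cite{STV} has a new greedy rounding for separating cycles, and it keeps the uncrossing
and the treatment of non-separating cycles. So both proofs depend on Greene's bound, which in turn
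rests on a theorem of Przytycki \cite{Prz} proved by hyperbolic geometry. Aougab and Gaster
\cite{AG} removed the logarithm from Greene's bound, and this improves both ratios to $O(g^2)$.
We use none of these results, and we know of no earlier subquadratic ratio.

\medskip\noindent{\bf The planar case.}
Packing $T$-cuts in the dual graph is Seymour's approach to plane multiflows \cite{Seymour}; it was
applied to the maximization problem in \cite{HMMSV}. Rounding a laminar family with the help of a
graph coloring is an idea from \cite{FHRV,GKS,HMMSV}. Section~\ref{sec:outside} is a variant of
those arguments that gives up a constant factor for brevity.

\medskip\noindent{\bf Other tools.}
Describing homologous flows by potentials on faces is standard; see \cite{CEN,MSW}.
Lemma~\ref{lem:split} is an instance of integer decomposition for totally unimodular systems
\cite{BT}. Lemma~\ref{lem:auerbach} restates the known bound on total $\ell_1$ sensitivity that
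comes from Auerbach bases; see \cite{DDHKM,LS}. Lemma~\ref{lem:clean} uses McShane's formula for
extending a Lipschitz function \cite{McShane}. We prove all three lemmas in full. What we believe to
be new is the ear procedure of Section~\ref{sec:ears} and the way it combines with these tools in
Lemma~\ref{lem:exists}.

\section{Preliminaries}

Connected components can be treated one at a time, so let $G+H$ be connected. We use the cellular
embedding given by the cyclic order of the edges at each vertex; its genus is at most $g$
(see \cite{MT}). Write $A=D\,\dot\cup\,E$, and let $V^*$ be the set of faces. Euler's formula gives
$|V|-|A|+|V^*|\ge 2-2g$.

The \emph{load} of an edge under a multiflow $f$ is $f(e)=\sum_{C\ni e}f_C$. For any function $p$
on edges and any $X\subseteq A$, we put $p(X)=\sum_{e\in X}p(e)$. Thus $|f|=f(D)$.

\medskip\noindent{\bf The dual graph.}
We identify each edge with its dual edge. The dual graph $(V^*,A)$ is connected and lies on the
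same surface; it may have loops and parallel edges. For $S\subseteq V^*$, the \emph{dual cut}
$\delta(S)$ is the set of edges with exactly one dual end in $S$. A cut of either graph has even
degree at every vertex of the other. In particular, a dual cut with exactly one demand edge contains
a $D$-cycle. The \emph{cycle rank} of a graph is its number of edges, minus its number of vertices,
plus its number of components.

\begin{fact}\label{fact:euler}
{\rm(a)} A subgraph of the dual graph that contains no nonempty cut of $G+H$ has cycle rank at most $2g$.

{\rm(b)} Every simple minor of the dual graph can be colored with $7g$ colors in polynomial time.
\end{fact}

\begin{proof}
(a) The subgraph avoids some spanning tree $R$ of $G+H$. A nonempty dual cut contains a cycle of
$G+H$, so it is not contained in $R$. Hence the dual subgraph $(V^*,A\setminus R)$ is connected, and
its cycle rank is $(|A|-|V|+1)-|V^*|+1\le 2g$.

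(b) A simple minor with $n\ge3$ vertices has at most $3n-6+6g$ edges, and so has a vertex of degree
at most $4g+2$. Removing such vertices recursively gives a coloring with $4g+3\le7g$ colors.
\end{proof}

\noindent{\bf Homology.}
Direct the edges of $G+H$ arbitrarily, and direct each dual edge from the face on the left to the
face on the right. Circulations in $G+H$ may take negative values. For $\varphi:V^*\to\mathbb{R}$
and an edge $e$ whose dual goes from $a$ to $b$, let $\nabla\varphi(e)=\varphi(b)-\varphi(a)$. Then
$\nabla\varphi$ is a circulation in $G+H$, because its net outflow at a vertex is a telescoping sum.
This is where orientability is used. Two circulations are \emph{homologous} if they differ by some
$\nabla\varphi$, and $[F]$ denotes the class of $F$. The classes form a vector space of dimension
$(|A|-|V|+1)-(|V^*|-1)\le 2g$.

\medskip\noindent{\bf $T$-joins.}
A \emph{$T$-join} is an edge set whose vertices of odd degree are exactly those in $T$. A family of
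sets is \emph{laminar} if any two members are disjoint or nested. Apart from Euler's formula, linear
programming and basic network flow theory, we use only the following textbook theorem.

\begin{theorem}[Edmonds and Johnson \cite{EJ}, Lov\'asz \cite{Lovasz}; see {\cite[Chapter 29]{Schrijver}}]\label{thm:EJ}
Given a connected graph, rational edge weights $w\ge0$, and a vertex set $T$ of even size, one can
find in polynomial time a $T$-join $J$ of minimum weight, a laminar family $\cL$ of vertex sets $S$
with $|S\cap T|$ odd, and numbers $y_S>0$ for $S\in\cL$, such that
\[
\sum_{S\in\cL}y_S=w(J)\qquad\text{and}\qquad
\sum_{S\in\cL:\,e\in\delta(S)}y_S\le w(e)\quad\text{for every edge } e.
\]
\end{theorem}

\section{Overview}

Let $x$ be the optimum of \eqref{eq:lp}, and put
\[
t=\frac{x}{128g}.
\]
The algorithm has four steps, treated in Sections \ref{sec:lp} to \ref{sec:inside}.
\begin{enumerate}
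\item Compute an optimal multiflow $f^*$. Stop if a single demand can carry an integral flow of
value at least $t/2$.
\item Grow a subgraph $\Gamma$ of the dual graph by adding ears, and discard the flow that uses a
supply edge of $\Gamma$. The remaining multiflow $f$ has value at least $x/2-4gt$
(Lemma~\ref{lem:ears}).
\item If $f(D\setminus\Gamma)\ge x/4$, round a packing of dual cuts (Lemma~\ref{lem:outside}).
\item Otherwise, find a cycle $C$ of $f$ and a suitable circulation homologous to
$\lfloor t/2\rfloor\, C$ (Lemma~\ref{lem:exists}), and extract $\lfloor t/2\rfloor$ $D$-cycles from
it (Lemma~\ref{lem:split}).
\end{enumerate}

\section{Solving the relaxation (Step 1)}\label{sec:lp}

The edge formulation of \eqref{eq:lp} and flow decomposition give, in polynomial time, an optimal
multiflow $f^*$ with polynomially many cycles. We may assume $x>0$. For each demand edge $d$,
compute a maximum flow that serves $d$ alone. This flow can be chosen integral, and its value is at
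least $f^*(d)$. If one of these flows has value at least $t/2$, output it. Otherwise, since one of
them has value at least $1$,
\begin{equation}\label{eq:small}
t>2\qquad\text{and}\qquad f^*(d)<t\quad\text{for all } d\in D.
\end{equation}

\section{Growing a dual subgraph (Step 2)}\label{sec:ears}

We maintain a subgraph $\Gamma$ of the dual graph, also viewed as an edge set, and a multiflow $f$
with zero load on $\Gamma\cap E$. For $a,b\in V(\Gamma)$, let $\dist_\Gamma(a,b)$ be the minimum of
$f(P)$ over all $a$-$b$-paths $P$ in $\Gamma$, or $\infty$ if there is no such path.

\begin{definition}
An \emph{ear} is a dual path or dual cycle $Q$ with at least one edge and no edge in $\Gamma$, of one
of two kinds: a path that meets $V(\Gamma)$ exactly in its two ends, or a cycle that meets
$V(\Gamma)$ in at most one vertex. Both ends of such a cycle are placed at that vertex, or at one
arbitrary vertex if there is none. An ear $Q$ with ends $a,b$ is
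\begin{itemize}
\item \emph{rich} if $u(Q\cap E)<\frac12 f(Q\cap D)$;
\item a \emph{shortcut} if $a\ne b$ and $u(Q\cap E)<\min\{t,\dist_\Gamma(a,b)\}$.
\end{itemize}
\end{definition}

Shortcuts can be found by shortest path computations. To look for rich ears, let
$J=D\setminus\Gamma$, let $T$ be the set of dual vertices of odd degree in $J$, and set
\begin{equation}\label{eq:w}
w=\tfrac12 f\ \text{ on } J,\qquad w=u\ \text{ on } E\setminus\Gamma,\qquad w=0\ \text{ on }\Gamma.
\end{equation}
Suppose that Theorem~\ref{thm:EJ} finds a $T$-join $J'$ with $w(J')<w(J)$. Then $J\triangle J'$
splits into dual cycles, and one of them, say $Z$, has $w(Z\setminus J)<w(Z\cap J)$. In turn $Z$
splits into edges of $\Gamma$ and ears, and one of these ears is rich.

\begin{algorithm}[htbp]
\DontPrintSemicolon
$\Gamma\leftarrow$ the empty graph; $f\leftarrow f^*$\;
\While{there is a shortcut, or $J$ is not a $T$-join of minimum $w$-weight}{
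  find an ear $Q$ that is a shortcut or is rich, and add it to $\Gamma$\;
  set $f_C\leftarrow0$ for every $C$ that contains an edge of $Q\cap E$\;
}
\caption{Adding ears.}\label{alg:ears}
\end{algorithm}

\begin{lemma}\label{lem:ears}
Algorithm~\ref{alg:ears} stops after adding at most $4g$ ears, and then $|f|\ge x/2-4gt$.
\end{lemma}

\begin{proof}
We claim that $\Gamma$ never contains a nonempty cut of $G+H$. Suppose that adding an ear $Q$ with
ends $a,b$ creates the first such cut $X$, and consider $\Gamma$ and $f$ just before this step. All
dual degrees in $X$ are even, so $X$ contains the whole of $Q$. If $a\ne b$, then for the same reason
$X\setminus Q$ contains an $a$-$b$-path in $\Gamma$. Every $D$-cycle meets the cut $X$ an even number
of times, so $f(X\cap D)\le f(X\cap E)$. Since $f$ has no load on $\Gamma\cap E$, we get
\[
f(Q\cap D)+\dist_\Gamma(a,b)\;\le\; f(X\cap D)\;\le\; f(X\cap E)\;\le\; u(Q\cap E),
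\]
where the distance is read as $0$ if $a=b$. So $Q$ is neither rich nor a shortcut, a contradiction.

By Fact~\ref{fact:euler}(a), the cycle rank $\rho$ of $\Gamma$ stays at most $2g$. Let $\kappa$ be the
number of components of $\Gamma$. An ear either joins two components, or raises $\rho$ by one and
$\kappa$ by at most one. In both cases $2\rho-\kappa$ increases. Hence there are at most $4g$ ears.

Adding $Q$ discards at most $u(Q\cap E)$ units of flow. This is less than $t$ for a shortcut, and less
than $\frac12f^*(Q\cap D)$ for a rich ear. The ears are edge-disjoint, so the total loss is at most
$4gt+x/2$.
\end{proof}

From now on, $\Gamma$, $f$, $J$, $T$, $w$ and $\dist_\Gamma$ refer to the end of the algorithm.

\section{Demands outside $\Gamma$: rounding a packing of cuts (Step 3)}\label{sec:outside}

\begin{lemma}\label{lem:outside}
An integral multiflow of value at least $f(D\setminus\Gamma)/(14g)$ can be found in polynomial time.
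\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:EJ} to the dual graph with the weights \eqref{eq:w}, which satisfy $w\le u$.
Since $J$ is a minimum $T$-join, we get a laminar family $\cL$ with
$\sum_S y_S=w(J)=\frac12f(D\setminus\Gamma)$. Each $\delta(S)$ meets $J$, because $|S\cap T|$ is odd.
On the other hand $\sum_S y_S|\delta(S)\cap J|\le w(J)$, so it meets $J$ exactly once. It also avoids
$\Gamma$, where $w=0$. Hence each $\delta(S)$ contains exactly one demand edge.

Give each $S\in\cL$ the interval $I_S=[h_S,h_S+y_S)$, where $h_S$ is the total $y$-weight of the
members of $\cL$ that strictly contain $S$. For a real number $\ell$, called a \emph{level}, let
$\cL_\ell=\{S:\ell\in I_S\}$. Nested sets have disjoint intervals, so the sets in $\cL_\ell$ are
pairwise disjoint.

\medskip\noindent{\bf One level.}
For each $S\in\cL_\ell$, take the connected component $S'$ of the dual subgraph induced by $S$ that
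contains an end of the demand edge of $\delta(S)$. Then $\delta(S')\subseteq\delta(S)$, and
$\delta(S')$ contains a $D$-cycle. The sets $S'$ are disjoint and connected, so their adjacency graph
is a minor of the dual graph. By Fact~\ref{fact:euler}(b), we can choose at least $|\cL_\ell|/(7g)$ of
them that are pairwise non-adjacent. Their $D$-cycles are edge-disjoint.

\medskip\noindent{\bf Combining levels.}
The average of $\sum_{\ell\in\theta+\mathbb{Z}}|\cL_\ell|$ over $\theta\in[0,1)$ is $\sum_S y_S$. Fix
a $\theta$ that attains at least the average, and route one unit on each chosen cycle of each level
$\ell\in\theta+\mathbb{Z}$. The total value is at least $f(D\setminus\Gamma)/(14g)$.

To check the capacity of an edge $e$, let $h$ be the total weight of the members of $\cL$ that contain
both dual ends of $e$. If $e\in\delta(S)$, then all these members strictly contain $S$, and every other
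member that contains $S$ has $e$ in its cut. Hence $I_S\subseteq[h,h+u(e))$. This last interval
contains $u(e)$ points of $\theta+\mathbb{Z}$, and each level uses $e$ at most once.

Finally, $\cL_\ell$ changes only at the at most $2|\cL|$ endpoints of the intervals. So polynomially
many values of $\theta$ suffice, and levels with the same family can be handled together.
\end{proof}

\section{Demands inside $\Gamma$: routing homologous cycles (Step 4)}\label{sec:inside}

Now suppose that $f(D\setminus\Gamma)<x/4$. Then $f(\Gamma)\ge x/4-4gt$ by Lemma~\ref{lem:ears}.

Cut each ear at those of its inner vertices that are ends of other ears. There are at most $8g$ ends,
and a vertex is an inner vertex of at most one ear. So we obtain at most $12g$ paths, possibly closed,
whose inner vertices have degree two in $\Gamma$. Walk along each of them, and cut off a subpath
whenever the load collected since the last cut reaches $t$. We call these subpaths \emph{bundles}.
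By \eqref{eq:small}, each bundle $B$ has $t\le f(B)<2t$. What remains of each path has load less
than $t$.

Let $\fbar$ be the restriction of $f$ to the cycles whose demand edge lies in a bundle. Then
$\fbar(B)=f(B)$ for each bundle $B$, and $\fbar$ has no load on the edges of $D\cup\Gamma$ outside the
bundles. Moreover
\begin{equation}\label{eq:fbar}
|\fbar|\;\ge\; x/4-4gt-12gt\;=\;16gt.
\end{equation}

Choose the edge directions so that every bundle is a directed dual path. Regard each cycle $C$ in the
support of $\fbar$ as a circulation with values in $\{0,\pm1\}$ and value $+1$ on its demand edge.
This is the only edge of $C$ in $\Gamma$. So $C(B)=1$ for one bundle $B$, \emph{the bundle of $C$},
and $C(B')=0$ for all other bundles $B'$. Put $k=\lfloor t/2\rfloor\ge1$.

\begin{definition}
Let $C$ be a cycle of $\fbar$ with bundle $B$. A \emph{thickening} of $C$ is a real circulation $F$
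homologous to $kC$ such that
\[
|F|\le u,\qquad F(B)=k,\qquad F\ge0\ \text{ on } B\cap D,\qquad
F=0\ \text{ on } (B\cap E)\cup(D\setminus B).
\]
\end{definition}

\subsection{From a thickening to an integral multiflow}

\begin{lemma}\label{lem:split}
If some cycle of $\fbar$ has a thickening, then an integral multiflow of value $k$ can be found in
polynomial time.
\end{lemma}

\begin{proof}
The conditions on $F=kC+\nabla\varphi$ are linear in $\varphi$. So, by trying each $C$, we can find a
thickening by linear programming. Since $F(B)=k=kC(B)$, the function $\varphi$ has the same value at
both ends of $B$. For $i=0,\dots,k-1$, define
\[
\varphi_i=\Big\lfloor\frac{\varphi+i}{k}\Big\rfloor,\qquad C_i=C+\nabla\varphi_i .
\]
Each $C_i$ is an integral circulation with $|C_i(e)-F(e)/k|<1$ on every edge. Thus $C_i(e)=0$ if
$F(e)=0$, and $C_i(e)$ never has the sign opposite to $F(e)$. Also $C_i(B)=C(B)=1$, because
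$\varphi_i$ has the same value at both ends of $B$. It follows that $C_i$ is nonzero on exactly one
demand edge, and so its support contains a $D$-cycle. Route one unit on this cycle, for each $i$.

The identity $\sum_i\varphi_i=\lfloor\varphi\rfloor$ shows that
$\sum_iC_i=kC+\nabla\lfloor\varphi\rfloor$, which is integral and differs from $F$ by less than $1$ on
each edge. Since $u$ is integral, $\sum_i|C_i(e)|=|\sum_iC_i(e)|\le u(e)$. Hence the multiflow is
feasible.

As $i$ runs from $0$ to $k-1$, each value $\varphi_i(v)$ changes at most once. So there are at most
$|V^*|+1$ different circulations $C_i$, and we can list them with their multiplicities.
\end{proof}

\subsection{Existence of a thickening}

This subsection is needed only for the analysis. Its first lemma is pure linear algebra.

\begin{lemma}\label{lem:auerbach}
Let $v_1,\dots,v_m$, with $m\ge1$, lie in a real vector space of dimension at most $n$, where $n\ge1$.
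Let $p_1,\dots,p_m>0$ have sum $W$. Then for some $j$ the vector $\frac{W}{n}v_j$ lies in
$K=\{\sum_i\lambda_ip_iv_i:\ |\lambda_i|\le1 \text{ for all } i\}$.
\end{lemma}

\begin{proof}
The set $K$ is compact, convex and symmetric about $0$. We may assume that the $v_i$ span a space of
dimension $r\ge1$. Choose a basis $b_1,\dots,b_r\in K$ of this space whose determinant has the largest
absolute value, and take coordinates in this basis. By Cramer's rule, all coordinates of all points of
$K$ lie in $[-1,1]$. Choosing the $\lambda_i$ to be the signs of the $q$-th coordinates $v_{i,q}$ gives
$\sum_ip_i|v_{i,q}|\le1$ for each $q$. Summing over $q$ gives $\sum_ip_i\|v_i\|_1\le r\le n$, so
$\|v_j\|_1\le n/W$ for some $j$. Then $\frac Wnv_j$ is a convex combination of the points
$\pm b_q\in K$.
\end{proof}

The second lemma uses the absence of shortcuts to move flow off the demand edges.

\begin{lemma}\label{lem:clean}
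Let $F$ be a circulation with $|F(e)|\le\fbar(e)$ for every edge $e$ and $F(B)=0$ for every bundle $B$.
Then $F$ is homologous to a circulation $F'$ that vanishes on $D\cup\Gamma$ and satisfies $|F'|\le3u$.
\end{lemma}

\begin{proof}
Define $\psi$ on $V(\Gamma)$ as follows. At an inner vertex of a bundle, $\psi$ is the sum of $F$ over
the preceding edges of that bundle. At all other vertices, $\psi=0$. Then $\nabla\psi=F$ on $\Gamma$,
since $F$ sums to zero on each bundle and vanishes on the rest of $\Gamma$. Also $|\psi|\le t$, since on
a bundle the terms $F(e)$ sum to zero and their absolute values sum to less than $2t$. No ear is a
shortcut, so every ear $Q$ with ends $a\ne b$ satisfies
\begin{equation}\label{eq:lip}
|\psi(a)-\psi(b)|\;\le\;\min\{2t,\dist_\Gamma(a,b)\}\;\le\;2u(Q\cap E).
\end{equation}

Give length $2u(e)$ to each $e\in E\setminus\Gamma$ and length $0$ to each edge of $D\setminus\Gamma$.
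Let $\dist'$ be the resulting distance in the dual graph with the edges of $\Gamma$ deleted. A path in
this graph between two vertices $a,b$ of $\Gamma$ is a sequence of ears, so \eqref{eq:lip} gives
$|\psi(a)-\psi(b)|\le\dist'(a,b)$. Therefore the formula
\[
\widehat\psi(v)=\min_{a\in V(\Gamma)}\big(\psi(a)+\dist'(a,v)\big)
\]
extends $\psi$ to $V^*$. It is finite because the dual graph is connected and $\Gamma$ is not empty. On
each edge outside $\Gamma$, the value $|\nabla\widehat\psi|$ is at most the length of that edge.

Let $F'=F-\nabla\widehat\psi$. It vanishes on $\Gamma$. It vanishes on $D\setminus\Gamma$, where both
terms are zero. On $E\setminus\Gamma$ we have $|F'|\le u+2u$.
\end{proof}

\begin{lemma}\label{lem:exists}
Some cycle of $\fbar$ has a thickening.
\end{lemma}

\begin{proof}
For a bundle $B$, let $M_B=\frac{1}{\fbar(B)}\sum\fbar_C\,C$, the sum being over the cycles with bundle
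$B$. This is a weighted average of those cycles. Since $\fbar(B)\ge t$, we have
\begin{equation}\label{eq:mean}
\sum_B\fbar(B)\,|M_B(e)|\le\fbar(e)\qquad\text{and hence}\qquad |M_B(e)|\le u(e)/t .
\end{equation}
For each cycle $C$ of $\fbar$, with bundle $B$, put $z_C=C-M_B$. This circulation sums to zero on every
bundle.

Apply Lemma~\ref{lem:auerbach} to the classes $[z_C]$, with weights $\fbar_C$ and $n=2g$. By
\eqref{eq:fbar} we have $W/n\ge8t$. After scaling down, we obtain a cycle $C_0$, with bundle $B_0$, and
a circulation
\[
F=\sum_C\lambda_C\,\fbar_C\,z_C\qquad\text{with all } |\lambda_C|\le\tfrac12
\qquad\text{and}\qquad [F]=4t\,[z_{C_0}].
\]
This $F$ sums to zero on every bundle, and $|F(e)|\le\frac12(\fbar(e)+\fbar(e))=\fbar(e)$ by
\eqref{eq:mean}. Take $F'$ from Lemma~\ref{lem:clean}, and let
\[
F''=k\,M_{B_0}+\frac{k}{4t}\,F'.
\]
Then $[F'']=k[M_{B_0}]+k[z_{C_0}]=[kC_0]$, and $|F''|\le(\frac kt+\frac{3k}{4t})u\le u$ because
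$k\le t/2$. On $D\cup\Gamma$ the circulation $F''$ equals $kM_{B_0}$. So it sums to $k$ on $B_0$, is
nonnegative on $B_0\cap D$, and vanishes on $B_0\cap E$ and on $D\setminus B_0$. Thus $F''$ is a
thickening of $C_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

If the algorithm stops in Step 1, its output has value at least $t/2=x/(256g)$. If it stops in Step 3,
the value is at least $x/(56g)$ by Lemma~\ref{lem:outside}. Otherwise Lemmas \ref{lem:exists} and
\ref{lem:split} give an integral multiflow of value $\lfloor t/2\rfloor\ge t/4=x/(512g)$, where we used
$t>2$. Step 2 has at most $4g$ iterations, each consisting of shortest path and $T$-join computations,
and the other steps were shown to take polynomial time. \qed

\paragraph{Tightness.}
For every $n$, Huang et al.\ \cite[Section 8]{HMMV} give an instance with a planar supply graph and
$2n$ demand edges that has a fractional multiflow of value $n$ but integral optimum $1$. With one handle
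per demand edge, it embeds on the orientable surface of genus $2n$. Together with
Theorem~\ref{thm:main}, this shows that the worst-case integrality gap of \eqref{eq:lp} on the
orientable surface of genus $g$ is $\Theta(g)$.

\begin{thebibliography}{99}

\bibitem{AG}
{\sc T.~Aougab and J.~Gaster}, {\em From arcs to curves: quadratic growth of 1-systems},
arXiv:2508.05555.

\bibitem{BT}
{\sc S.~Baum and L.~E. Trotter}, {\em Integer rounding and polyhedral decomposition for totally
unimodular systems}, in Optimization and Operations Research, Springer, 1978, pp.~15--23.

\bibitem{CEN}
{\sc E.~W. Chambers, J.~Erickson, and A.~Nayyeri}, {\em Homology flows, cohomology cuts},
SIAM Journal on Computing, 41 (2012), pp.~1605--1634.

\bibitem{DDHKM}
{\sc A.~Dasgupta, P.~Drineas, B.~Harb, R.~Kumar, and M.~W. Mahoney}, {\em Sampling algorithms and
coresets for $\ell_p$ regression}, SIAM Journal on Computing, 38 (2009), pp.~2060--2078.

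\bibitem{EJ}
{\sc J.~Edmonds and E.~L. Johnson}, {\em Matching, Euler tours and the Chinese postman},
Mathematical Programming, 5 (1973), pp.~88--124.

\bibitem{FHRV}
{\sc S.~Fiorini, N.~Hardy, B.~Reed, and A.~Vetta}, {\em Approximate min--max relations for odd cycles
in planar graphs}, Mathematical Programming, 110 (2007), pp.~71--91.

\bibitem{GKS}
{\sc N.~Garg, N.~Kumar, and A.~Seb\H{o}}, {\em Integer plane multiflow maximisation: flow-cut gap and
one-quarter-approximation}, in Proceedings of IPCO, 2020, pp.~144--157.

\bibitem{Greene}
{\sc J.~E. Greene}, {\em On curves intersecting at most once}, arXiv:1807.05658.

\bibitem{HMMSV}
{\sc C.-C. Huang, M.~Mari, C.~Mathieu, K.~Schewior, and J.~Vygen}, {\em An approximation algorithm for
fully planar edge-disjoint paths}, SIAM Journal on Discrete Mathematics, 35 (2021), pp.~752--769.

\bibitem{HMMV}
{\sc C.-C. Huang, M.~Mari, C.~Mathieu, and J.~Vygen}, {\em Approximating maximum integral multiflows
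on bounded genus graphs}, arXiv:2005.00575.

\bibitem{LS}
{\sc M.~Langberg and L.~J. Schulman}, {\em Universal $\varepsilon$-approximators for integrals},
in Proceedings of SODA, 2010, pp.~598--607.

\bibitem{Lovasz}
{\sc L.~Lov\'asz}, {\em 2-matchings and 2-covers of hypergraphs}, Acta Mathematica Academiae
Scientiarum Hungaricae, 26 (1975), pp.~433--444.

\bibitem{McShane}
{\sc E.~J. McShane}, {\em Extension of range of functions}, Bulletin of the American Mathematical
Society, 40 (1934), pp.~837--842.

\bibitem{MT}
{\sc B.~Mohar and C.~Thomassen}, {\em Graphs on Surfaces}, Johns Hopkins University Press, 2001.

\bibitem{MSW}
{\sc S.~Morell, I.~Seidel, and S.~Weltge}, {\em Minimum-cost integer circulations in given homology
classes}, arXiv:1911.10912.

\bibitem{Prz}
{\sc P.~Przytycki}, {\em Arcs intersecting at most once}, Geometric and Functional Analysis, 25 (2015),
pp.~658--670.

\bibitem{Thesis}
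{\sc N.~Schlomberg}, {\em Cycle Packing and Cycle Transversal in Graphs on Oriented Surfaces},
PhD thesis, University of Bonn, 2026.

\bibitem{STV}
{\sc N.~Schlomberg, H.~Thiele, and J.~Vygen}, {\em Packing cycles in planar and bounded-genus graphs},
in Proceedings of SODA, 2023, pp.~2069--2086; arXiv:2207.00450.

\bibitem{Schrijver}
{\sc A.~Schrijver}, {\em Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem{Seymour}
{\sc P.~D. Seymour}, {\em On odd cuts and plane multicommodity flows}, Proceedings of the London
Mathematical Society, 42 (1981), pp.~178--192.

\end{thebibliography}

\end{document}
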